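\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\Om{\Omega}\def\G{\Gamma}\def\g{\gamma}\def\e{\varepsilon}
\def\vt{\vartheta}\def\vp{\varphi}\def\p{\partial}\def\D{\Delta}
\def\d{\delta}\def\b{\beta}\def\R{\mathbb{R}}
\def\E{\mathrm{e}}\def\iu{\mathrm{i}}
\def\cH{\mathcal{H}}\def\cW{\mathcal{W}}\def\cR{\mathcal{R}}
\def\cB{\mathcal{B}}\def\cG{\mathcal{G}}
\def\fa{\mathfrak{a}}\def\fb{\mathfrak{b}}\def\fq{\mathfrak{q}}
\def\un{\mathrm{u}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Waveguide with arbitrarily alternating Dirichlet and Robin
conditions: the exact order of the resolvent convergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a magnetic Schr\"odinger operator in a planar strip with the
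Dirichlet condition on an arbitrary measurable part of one side and a Robin
condition on the rest of that side. We find, up to a constant factor, the norm
of the difference between its resolvent and that of a homogenized operator.
The answer is a norm of the difference of two harmonic functions. It is
uniform in the strength of the homogenized condition, from Neumann to
Dirichlet. For the non-periodic alternation of Borisov, Bunoiu and Cardone,
with spacing $\e$ and bounded effective coefficient $q$, we replace the rate
$\e q|\ln\e q|$ by the sharp rate $\e q^2+\e^{3/2}q$. An explicit correction of
the Robin coefficient gives the exact order $\e^{3/2}q$. For a suitable
coefficient the latter bound holds with no assumption on the arrangement
other than a bound on its capacity density.
\end{abstract}

\section{Introduction}

This paper deals with a magnetic Schr\"odinger operator in a planar strip. On
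one side of the strip the Dirichlet condition is imposed on many small pieces,
and a Robin condition holds between them. When the pieces are dense, the
resolvent is close in norm to that of an operator with a single Robin or
Dirichlet condition. We determine how close it is.

For the Laplacian with periodic alternation the model was studied in
\cite{BC,BBC0}. Borisov, Bunoiu and Cardone \cite{BBC} considered the
non-periodic case. There the pieces have lengths of order $\e\eta$, and a
smooth change of variable makes their positions $\e\pi$-periodic. Suppose that
$q=1/(\e|\ln\eta|)$ has a finite limit. The main theorem of \cite{BBC} bounds
the difference of the resolvents by $C\e q|\ln\e q|$, as an operator in $L_2$
and, after adding a corrector, as an operator from $L_2$ to $W_2^1$. The case
$q\to\infty$ is the subject of a separate theorem.

Later work extended such estimates to higher dimensions \cite{Sh,BSh} and to
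perforation along a curve \cite{BCD}. In the plane, very general alternations
were treated in the two extreme regimes. The Dirichlet condition prevails in
\cite{BK} and, for an oscillating boundary, in \cite{BS}; it disappears in
\cite{B23}. These papers give upper bounds under geometric hypotheses, some
of which are known to be order sharp. We know of no result that gives the
order of the error for each individual alternation, nor of the sharp rate in
the intermediate regime, where the homogenized Robin condition gains a new
term.

Our first result is a two-sided estimate with no hypothesis on the Dirichlet
set. It covers the three regimes at once and reduces the operator problem to
the study of one bounded harmonic function. We then estimate this function. In
the setting of \cite{BBC} we obtain the sharp rate, and we show that a refined
Robin coefficient gives the order $\e^{3/2}q$. For locally periodic alternation
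we find the exact order for all $q$, bounded or not.

Several ideas are borrowed. The multiplicative form of the corrector is that
of \cite{BBC0,BBC}. Our harmonic function is, up to an explicit polynomial, a
multiple of the torsion function. The use of the latter to detect convergence
and to build correctors is classical in the theory of relaxed Dirichlet
problems \cite{DG,BB}. The quantity $\ln\sin\eta$ comes from Gadyl'shin's
periodic boundary layer \cite{G}. We also use the ground state substitution
and exponential weights of Combes--Thomas type. The lower bound relies on the
form boundedness criterion of Maz'ya and Verbitsky \cite{MV1,MV2}. The main new
step is Lemma~\ref{lm:main}, which shows that the difference of the resolvents
is essentially the symmetrized corrector.

The paper is organized as follows. Section~2 contains the statements and
their discussion, and Section~3 the auxiliary lemmas. The two-sided estimate
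is proved in Section~4. Locally periodic alternation is treated in Section~5,
and alternation without structure in Section~6.

\section{Formulation of the problem and the main results}

Let $\Om=\{x\in\R^2:0<x_2<\pi\}$. Its upper side is $\G_+$, and its lower side
$\G_-$ is identified with $\R$. We fix real functions
$A_1,A_2\in W_\infty^1(\Om)$, $V\in L_\infty(\Om)$, $b\in W_\infty^1(\R)$. The
symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2(\Om)$, and $\cW$ is the
space of functions in $W_2^1(\Om)$ vanishing on $\G_+$.

For a measurable $\b:\R\to[0,+\infty]$ let $\cW_\b$ consist of those
$u\in\cW$ for which $\int_{\G_-}\b|u|^2<\infty$, where $\infty\cdot0=0$. Let
$\cH_\b$ be the self-adjoint operator associated with the closed form
\[
\big((\iu\nabla+A)u,(\iu\nabla+A)v\big)+(Vu,v)+((b+\b)u,v)_{L_2(\G_-)}
\quad\text{on}\quad\cW_\b .
\]
If $\b=\infty$ on a set $\g$ and $\b=0$ elsewhere, we write $\g$ in place of
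$\b$. Thus $\cH_\g$ has the Dirichlet condition on $\G_+\cup\g$ and the Robin
condition with coefficient $b$ on $\G_-\setminus\g$.

By $h_\b$ we denote the bounded weak solution of
\begin{equation}\label{h}
\D h=0\ \text{ in }\Om,\qquad h=1\ \text{ on }\G_+,\qquad
\p_2h=\b h\ \text{ on }\G_-,
\end{equation}
with $h=0$ where $\b=\infty$. It is constructed in Section~3 and does not
depend on $A$, $V$, $b$.

The homogenized operator is $\cH_\nu$. Its coefficient may be rough and
arbitrarily large, but it should have the same order at all points. From now
on $M\geqslant1$ is a fixed number.

\begin{itemize}
\item[(A1)] There is $\ell\in(0,1]$ such that
$M^{-1}\leqslant\ell(1+\nu)\leqslant M$ on $\R$, or else $\nu\equiv\infty$ and
$\ell=0$.
\end{itemize}
A bounded $\nu\geqslant0$ corresponds to $\ell=1$, and the Dirichlet condition
to $\ell=0$. We let
\begin{align*}
D(\b,\nu)&:=\|(\cH_\b+\iu)^{-1}-(\cH_\nu+\iu)^{-1}\|_{L_2(\Om)\to L_2(\Om)},\\
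D_1(\b,\nu)&:=\Big\|(\cH_\b+\iu)^{-1}-\frac{h_\b}{h_\nu}(\cH_\nu+\iu)^{-1}
\Big\|_{L_2(\Om)\to W_2^1(\Om)}.
\end{align*}
For a bounded function $\d$ on $\Om$ we introduce the norms
\[
\|\d\|_\un:=\sup_{s\in\R}\|\d\|_{L_2((s,s+1)\times(0,\pi))},\qquad
\|\d\|_{(\ell)}:=\sup_{0\ne\vp\in W_2^2(\Om)}
\frac{\|\d\vp\|}{\|\vp\|_{W_2^1(\Om)}+\ell\|\nabla^2\vp\|}.
\]
The letters $C$, $c$ denote positive constants that depend only on $M$ and on
the norms of $A$, $V$, $b$. We write $X\asymp Y$ if $cY\leqslant X\leqslant CY$.
Cut-off functions, the Sobolev embeddings and the trace inequality on
horizontal lines give
\begin{equation}\label{norms}
\begin{gathered}
\|\d\|_\un\asymp\|\d\|_{(1)}\leqslant\|\d\|_{(\ell)}\leqslant\|\d\|_{(0)}
\leqslant C\|\d\|_{L_\infty}^{1/2}\|\d\|_\un^{1/2},\\
\|\d\|_{(0)}\leqslant C\big\|\sup\nolimits_{x_1}|\d(x_1,\cdot)|\big\|_{L_2(0,\pi)}.
\end{gathered}
\end{equation}

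\begin{theorem}\label{th1}
Let $\b:\R\to[0,+\infty]$ be any measurable function, and let $\nu$ satisfy
(A1). Then
\begin{equation}\label{main}
D(\b,\nu)\asymp\|h_\b-h_\nu\|_{(\ell)}.
\end{equation}
If $\ell=1$, then $D(\b,\nu)\asymp\|h_\b-h_\nu\|_\un$ and
\begin{equation}\label{corr}
D_1(\b,\nu)\leqslant C\|h_\b-h_\nu\|_{(0)}.
\end{equation}
\end{theorem}

The constants do not depend on $\b$ or $\ell$, and no small parameter is
involved. Since $0\leqslant h_\b\leqslant1$, the theorem and (\ref{norms}) show
that $D(\b,\nu)\to0$ if and only if $\|h_\b-h_\nu\|_\un\to0$.

We pass to frequent alternation. Let $\e>0$ be small, and let
$I_j:=\{s:|s-\e\pi j|<\e\pi/2\}$, $j\in\mathbb{Z}$. All data in the next
assumption may depend on $\e$.

\begin{itemize}
\item[(A2)] We have $\g=\bigcup_j\{x_1:|\vt(x_1)-\e\pi j|<\e\eta_j\}$, where
$M^{-1}\leqslant\vt'\leqslant M$, $|\vt''|\leqslant M$ and
$0<\eta_j\leqslant\pi/4$. For some $q>0$ the numbers $L_j:=|\ln\sin\eta_j|$
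satisfy
\[
M^{-1}\leqslant\e qL_j\leqslant M,\qquad|L_{j+1}-L_j|\leqslant M\e L_j .
\]
\end{itemize}

\begin{theorem}\label{th2}
Suppose (A2), and let $\nu_\e:=\vt'/(\e L_j)$ on $\vt^{-1}(I_j)$. Then for small
$\e$, uniformly in $q$,
\[
D(\g,\nu_\e)\asymp\|h_\g-h_{\nu_\e}\|_{(0)}\asymp\e^{3/2}\min\{1,q\}.
\]
Moreover, $D(\g,\nu)\geqslant c\,\e^{3/2}\min\{1,q\}$ for every measurable $\nu$
with $M^{-2}q\leqslant\nu\leqslant M^2q$.
\end{theorem}

So no Robin coefficient of the natural size gives a better order than $\nu_\e$.
The Robin approximation is also the better one when $q\to\infty$. Indeed,
$D(\g,\infty)\asymp q^{-1}\geqslant c\e$ for $q\geqslant1$; see the end of
Section~5.

The setting of \cite[Th.~2.1]{BBC} is as follows. The set $\g$ is the union of
the intervals $\g_j=(\e s_j-\e a_j^-,\e s_j+\e a_j^+)$, where $a_j^\pm\geqslant0$,
$2\eta/M\leqslant a_j^-+a_j^+\leqslant2\eta$ and $\eta<1$. There is a function
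$\vt_\e$ with $\vt_\e(\e s_j)=\e\pi j$, $M^{-1}\leqslant\vt_\e'\leqslant M$ and
$|\vt_\e''|\leqslant M$. Finally, $q:=1/(\e|\ln\eta|)\leqslant M$. In \cite{BBC}
the number $q$ is denoted by $K+\mu$, and the homogenized operator is
$\cH_{q\vt_\e'}$. The bound on $\vt_\e'''$ assumed there will not be needed. Let
$2\e\eta d_j$ be the length of $\vt_\e(\g_j)$, so that $d_j\asymp1$.

\begin{corollary}\label{cor}
In this setting, for small $\e$,
\begin{equation}\label{rate}
\begin{gathered}
D(\g,q\vt_\e')\geqslant c\,\e^{3/2}q,\\
D(\g,q\vt_\e')+D_1(\g,q\vt_\e')
\leqslant C\big(\e^{3/2}q+\e q^2\sup\nolimits_j|\ln d_j|\big).
\end{gathered}
\end{equation}
If $d_j\leqslant1/2$ for all $j$, then $D(\g,q\vt_\e')\asymp\e^{3/2}q+\e q^2$.
For the coefficient $\nu_\e^*:=\vt_\e'/(\e|\ln(\eta d_j)|)$ on $\vt_\e^{-1}(I_j)$
one always has
\[
D(\g,\nu_\e^*)\asymp\e^{3/2}q,\qquad D_1(\g,\nu_\e^*)\leqslant C\e^{3/2}q .
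\]
\end{corollary}

Thus the bound $\e q|\ln\e q|$ of \cite{BBC} is never attained. Our corrector
is given by the solution of (\ref{h}), and so it is less explicit than the one
in \cite{BBC}.

The rate $\e^{3/2}q$ does not come from the regular placement of the
intervals. The last assumption bounds only their capacity density.

\begin{itemize}
\item[(A3)] The set $\g$ is a locally finite union of closed intervals $\g_j$ of
lengths $0<l_j\leqslant\e/2$. For some $q\in(0,M]$ and each closed interval $I$
of length $\e$,
\[
\sum_{j:\ \g_j\cap I\ne\emptyset}\frac1{\ln(\e/l_j)}\leqslant q\e .
\]
\end{itemize}

\begin{theorem}\label{th3}
Suppose (A3). For small $\e$ there is a smooth coefficient $\nu$, defined in
(\ref{nu}), such that $0\leqslant\nu\leqslant Cq$ and
$D(\g,\nu)+D_1(\g,\nu)\leqslant C\e^{3/2}q$.
\end{theorem}

We end this section with what remains open. Assumption (A1) admits all
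homogenized operators of \cite{BBC}. It excludes mixed limits, such as the
Dirichlet condition on one half of $\G_-$ and the Neumann condition on the
other half, and we do not know the analogue of (\ref{main}) for them. We do not
address the question on spectral gaps raised in \cite{BBC}.

\section{Auxiliary lemmas}

We first remove the lower order terms and then study the function $h_\b$. Let
\[
\fa_\b[u,v]:=(\nabla u,\nabla v)+(\b u,v)_{L_2(\G_-)},\qquad
\fa_\b[u]:=\fa_\b[u,u].
\]
On $\cW$ we have $\|u\|\leqslant2\|\nabla u\|$. Consider a family of forms
\[
\fb_\b[u,v]=\fa_\b[u,v]+(P\cdot\nabla u,v)+(u,P'\cdot\nabla v)+(P_0u,v)
+(b_0u,v)_{L_2(\G_-)},
\]
where $P,P',b_0\in W_\infty^1$ and $P_0\in L_\infty$ do not depend on $\b$. We
call it \emph{regular} if $|\fb_\b[u,u]|\geqslant c\,\fa_\b[u]$ on $\cW_\b$ for
all $\b$. By the Lax--Milgram lemma, the problem $\fb_\b[u,z]=(f,z)$,
$z\in\cW_\b$, then has a unique solution $u=\cB_\b f\in\cW_\b$. The forms of
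$\cH_\b+\iu$ are regular. So are the forms $\fa_\b$, whose solution operators
we denote by $\cR_\b$.

\begin{lemma}\label{lm:low}
Let $\fb$, $\fb'$ be regular families, and let $\b,\nu$ be arbitrary. For each
$f\in L_2(\Om)$ there are $g\in L_2(\Om)$ and $\Phi\in W_2^2(\Om)$ such that
$\Phi=0$ on $\p\Om$, $\|g\|+\|\Phi\|_{W_2^2}\leqslant C\|f\|$ and
\[
\cB'_\nu f=\cB_\nu g+\Phi,\qquad
\|\cB_\b'f-\cB_\b g-\Phi\|_{W_2^1}\leqslant C\|(\cB_\b-\cB_\nu)g\|.
\]
In particular, $\|\cB'_\b-\cB'_\nu\|\asymp\|\cB_\b-\cB_\nu\|$ in $L_2(\Om)$.
\end{lemma}

\begin{proof}
The form $\fq:=\fb'_\b-\fb_\b$ does not depend on $\b$. Integration by parts
gives, for $u,z\in\cW$,
\[
\fq[u,z]=(f_1,z)+(b_1u,z)_{L_2(\G_-)}=(u,f_2)+(u,b_2z)_{L_2(\G_-)},
\]
where $b_1,b_2\in W_\infty^1$, $\|f_1\|\leqslant C\|u\|_{W_2^1}$ and
$\|f_2\|\leqslant C\|z\|_{W_2^1}$.

Take $u=\cB_\nu'f$. By the trace theorem there is $\Phi$ with $\Phi=0$ on
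$\p\Om$, $\p_2\Phi=b_1u$ on $\G_-$ and $\|\Phi\|_{W_2^2}\leqslant C\|f\|$. The
form $\fb_\b[\Phi,z]$ does not depend on $\b$, and Green's formula gives it the
boundary term $-(b_1u,z)_{L_2(\G_-)}$. Hence
\[
\fb_\b[\Phi,z]+\fq[u,z]=(f-g,z),\qquad z\in\cW,
\]
for some $g$ with $\|g\|\leqslant C\|f\|$. It follows that $u=\cB_\nu g+\Phi$.
With $w:=(\cB_\b-\cB_\nu)g$ it also follows that
\[
\fb_\b'[\cB_\b g+\Phi,z]=(f,z)+\fq[w,z],\qquad z\in\cW_\b .
\]

It remains to show that $|\fq[w,z]|\leqslant C\|w\|\|z\|_{W_2^1}$. Choose $\Psi$
with $\Psi=0$ on $\p\Om$, $\p_2\Psi=b_2z$ on $\G_-$ and
$\|\Psi\|_{W_2^2}\leqslant C\|z\|_{W_2^1}$. Then $\fb_0[w,\Psi]=0$. Moving all
derivatives onto $\Psi$, we get
$|(w,b_2z)_{L_2(\G_-)}|\leqslant C\|w\|\|\Psi\|_{W_2^2}$, as required. The last
assertion follows because $\fb$ and $\fb'$ can be interchanged.
\end{proof}

Let $\omega:=\frac14\sqrt{1+(x_1-s)^2}$ with $s\in\R$. The family
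$\fa_\b[\E^\omega u,\E^{-\omega}v]$ is regular, uniformly in $s$, because
\begin{equation}\label{CT}
\operatorname{Re}\fa_\b[\E^\omega u,\E^{-\omega}u]
=\fa_\b[u]-\|\omega'u\|^2\geqslant\tfrac34\fa_\b[u].
\end{equation}
Let $\cR_\b^\omega$ be its solution operator. We define
\begin{equation}\label{tors}
h_\b:=\pi^{-2}\big(x_2^2+2\E^\omega\cR_\b^\omega\E^{-\omega}\big).
\end{equation}
This is the unique function in $x_2^2/\pi^2+\E^\omega\cW_\b$ such that
$\fa_\b[h_\b,z]=0$ for all $z\in\E^{-\omega}\cW_\b$, and it does not depend on
$s$. Applied to positive parts, (\ref{CT}) also gives the usual weak maximum
and comparison principles in $\E^\omega W_2^1(\Om)$.

We shall use the Green function with the Neumann condition on $\G_-$ and the
Dirichlet condition on $\G_+$. For $\zeta=y+\iu x_2$ let
\[
G(y,x_2):=\frac1\pi\ln\Big|\coth\frac\zeta4\Big|,\qquad
(\cG\rho)(x):=\int_\R G(x_1-y,x_2)\,\rho(dy).
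\]
The function $G+\pi^{-1}\ln|\zeta|$ is smooth, $\cG1=\pi-x_2$, and
\begin{equation}\label{G}
-\p_2G=\frac{\cosh\frac y2\,\sin\frac{x_2}2}{2\pi|\sinh\frac\zeta2|^2}\geqslant0,
\qquad|\p_y^kG|\leqslant C|\zeta|^{-k}\E^{-|y|/4},\quad k=1,2.
\end{equation}
In the rest of the paper functions are real unless the operators $\cH_\b$ are
involved. Integrals with no domain indicated are taken over $\Om$.

\begin{lemma}\label{lm:h}
For any $\b$ the function $h=h_\b$ satisfies $x_2/\pi\leqslant h\leqslant1$ and
$\p_2h\geqslant0$. It equals $1-\cG\rho$ for a measure $\rho\geqslant0$ carried by
the closure of $\{\b>0\}$. If $\vp\in\cW$ and $z\in\cW_\b$, then
$h\vp\in\cW_\b$ and
\begin{gather}
\fa_\b[h\vp,z]=\int\nabla\vp\cdot(h\nabla z-z\nabla h),\qquad
\fa_\b[h\vp]=\|h\nabla\vp\|^2,\label{gs}\\
\|h\nabla(z/h)\|^2\leqslant\fa_\b[z],\qquad
\|z/h\|^2+\|z\nabla\ln h\|^2\leqslant C\fa_\b[z].\label{hardy}
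\end{gather}
\end{lemma}

\begin{proof}
The bounds on $h$ follow from the maximum principle. For $\b_n:=\min\{\b,n\}$
we have $h_{\b_n}=1-\cG\rho_n$, where $\rho_n=\b_nh_{\b_n}\geqslant0$. By the
monotone convergence of the forms, $h_{\b_n}\to h$. Since $\cG\rho_n\leqslant1$,
the masses of $\rho_n$ on unit intervals are uniformly bounded. A weak limit
of $\rho_n$ gives $\rho$, and (\ref{G}) gives $\p_2h\geqslant0$.

Let $\vp$ and $z$ be bounded and compactly supported. The identity
$\fa_\b[h,\vp z]=0$ is the first formula in (\ref{gs}), and the choice $z=h\vp$
gives the second. For $t>0$ the identity $\fa_\b[h,z^2/(h+t)]=0$ gives
\[
\Big\|(h+t)\nabla\frac z{h+t}\Big\|^2
=\|\nabla z\|^2+\int_{\G_-}\frac{\b hz^2}{h+t}\leqslant\fa_\b[z].
\]
We let $t\to0$ and use Fatou's lemma. Next,
$z\nabla\ln h=\nabla z-h\nabla(z/h)$. For $\psi$ vanishing on $\G_+$, Hardy's
inequality gives
\begin{equation}\label{H}
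\|\psi\|\leqslant2\|x_2\p_2\psi\|\leqslant2\pi\|h\nabla\psi\|,
\end{equation}
and we apply it to $\psi=z/h$. General $\vp$ and $z$ are approximated by
truncation and cut-off.
\end{proof}

Now let $\nu$ satisfy (A1). We denote $r:=x_2+\ell$ and $Tf:=\cR_\nu f/h_\nu$. We
shall use the one-dimensional inequality
\begin{equation}\label{log}
\big\|\big(1+\ln\tfrac t{x_2}\big)g\big\|\leqslant Ct^{1/2}\sup|g|
\leqslant C\big(\|g\|+\|g\|^{1/2}\|tg'\|^{1/2}\big),
\end{equation}
in which all norms are taken on $(0,t)$.

\begin{lemma}\label{lm:T}
The function $h=h_\nu$ satisfies
\begin{equation}\label{hnu}
h\asymp r,\qquad0\leqslant h-\frac{x_2}\pi\leqslant C\ell,\qquad
|\nabla h|\leqslant C\Big(1+\ln_+\frac\ell{x_2}\Big).
\end{equation}
For $f\in L_2(\Om)$ the function $a=Tf$ satisfies
\begin{gather}
\|a\|_{W_2^1}+\|r\nabla^2a\|\leqslant C\|f\|,\label{reg}\\
(f,z)=\int\nabla a\cdot(h\nabla z-z\nabla h),\qquad z\in\cW,\label{weak}
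\end{gather}
and $\p_2a=0$ on $\G_-$ if $\ell>0$. Further, let $k=(x_2-s)_+/\pi$ with
$s\in\{0,\ell\}$. Suppose that $\psi\in\cW$ and
$(k^2\nabla\psi,\nabla\vp)=(f,k\vp)$ for all $\vp\in\cW$. Then
\begin{equation}\label{comp}
\|a-\psi\|+\|h\nabla(a-\psi)\|\leqslant C\ell\,(\|f\|+\|\nabla\psi\|).
\end{equation}
\end{lemma}

\begin{proof}
For a constant coefficient $\kappa$ we have
$h_\kappa=(1+\kappa x_2)/(1+\kappa\pi)$. Comparison with such functions gives
the first two relations in (\ref{hnu}). The harmonic function $h-x_2/\pi$
extends oddly across $\G_+$, so $|\nabla h|\leqslant C$ for $x_2\geqslant\ell$. If
$\ell>0$, then $h=1-\cG(\nu h)$ and $\nu h\leqslant C$ on $\G_-$. Hence
$0\leqslant\p_2h\leqslant C$ and $|\p_1\p_2h|\leqslant C/x_2$ for $x_2<\ell$.
Integration in $x_2$ completes (\ref{hnu}).

Let $\ell=0$ and $u=\cR_\infty f$, so that $\|u\|_{W_2^2}\leqslant C\|f\|$. Then
$a=\pi\int_0^1(\p_2u)(x_1,\tau x_2)\,d\tau$, and Minkowski's inequality gives
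$\|a\|_{W_2^1}\leqslant C\|f\|$. Differentiating $\pi u=x_2a$ twice, we get
(\ref{reg}). The right hand side of (\ref{weak}) equals
$(\nabla u,\nabla z)-\pi^{-1}\int\p_2(az)$. This is $(f,z)$, because
$a=\pi\p_2u$ on $\G_-$.

If $\ell>0$, then $\cW_\nu=\cW$ and $a\in\cW$ by (\ref{hardy}). So (\ref{weak})
follows from (\ref{gs}). In both cases $(h^2\nabla a,\nabla\vp)=(f,h\vp)$ for
$\vp\in\cW$. Hence $E:=a-\psi$ satisfies
\[
\|h\nabla E\|^2=\int(h-k)fE-\int(h^2-k^2)\nabla\psi\cdot\nabla E .
\]
Since $0\leqslant h-k\leqslant C\ell$ and $h+k\leqslant2h$, this identity and
(\ref{H}) give (\ref{comp}).

It remains to prove (\ref{reg}) for $\ell>0$. We use (\ref{comp}) with $s=0$ and
$\psi=\pi\cR_\infty f/x_2$. As $h\geqslant c\ell$, we get
$\|a\|_{W_2^1}\leqslant C\|f\|$. The function $a$ is a weak solution of
\[
-\D a=(f+2\nabla h\cdot\nabla a)/h,\qquad
\p_2a=0\ \text{ on }\G_-,\qquad a=0\ \text{ on }\G_+ .
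\]
By (\ref{hnu}), $\nabla h$ is uniformly locally in $L_6$. Local elliptic
estimates give first $a\in W_{3/2}^2\subset W_6^1$ and then $a\in W_2^2$ on unit
pieces of $\Om$. These bounds are square summable, so $a\in W_2^2(\Om)$. The
identity $\|\nabla^2u\|=\|\D u\|$ holds for $u=a$ and for $u=x_2a$. Together with
(\ref{hnu}), and (\ref{log}) with $t=\ell$, it gives
\[
\|r\nabla^2a\|\leqslant C(\|r\D a\|+\|\nabla a\|)
\leqslant C\|f\|+C\|f\|^{1/2}\|\ell\nabla^2a\|^{1/2}.
\]
This implies (\ref{reg}).
\end{proof}

\section{Resolvent convergence: arbitrary boundary condition}

This section is devoted to Theorem~\ref{th1}. We denote
\[
\d:=h_\b-h_\nu,\qquad m:=\|\d\|_\un,\qquad
D_0:=\|\cR_\b-\cR_\nu\|_{L_2\to L_2}.
\]
By Lemma~\ref{lm:low}, $D(\b,\nu)\asymp D_0$. Formula (\ref{tors}) gives
$\E^{-\omega}\d=2\pi^{-2}(\cR_\b^\omega-\cR_\nu^\omega)\E^{-\omega}$. Applying
the same lemma and varying $s$, we obtain
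\begin{equation}\label{mD}
m\leqslant CD_0 .
\end{equation}
The function $\d$ is harmonic and vanishes on $\G_+$. Therefore
\begin{equation}\label{pt}
|\d|\leqslant Cm/x_2,\qquad|\nabla\d|\leqslant Cm/x_2^2 .
\end{equation}

We cut $\Om$ into rectangles $Q$ whose sides are comparable to the values of
$r$ on $Q$. The embedding $W_2^1\subset L_4$ gives, after rescaling,
\[
\|rg^2\|_{L_2(Q)}\leqslant C\big(\|g\|_{L_2(Q)}^2+\|r\nabla g\|_{L_2(Q)}^2\big).
\]
Since $\|\d\|_{L_2(Q)}\leqslant Cm$, summation over $Q$ yields
\begin{equation}\label{L}
\int|\d|\,r\,g^2\leqslant Cm\big(\|g\|^2+\|r\nabla g\|^2\big).
\end{equation}

\begin{lemma}\label{lm:main}
For each $f\in L_2(\Om)$,
\[
\Big|\big((\cR_\b-\cR_\nu)f,f\big)-2\int\d\,f\,Tf\Big|\leqslant Cm\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\|f\|=1$, $a=Tf$ and $v:=\cR_\b f-h_\b a$. By (\ref{gs}),
\begin{align*}
\fa_\b[v]&=(\cR_\b f,f)-2(f,h_\b a)+\|h_\b\nabla a\|^2,\\
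0&=(\cR_\nu f,f)-2(f,h_\nu a)+\|h_\nu\nabla a\|^2 .
\end{align*}
We subtract and get
\[
\big((\cR_\b-\cR_\nu)f,f\big)-2\int\d fa
=\fa_\b[v]-\|\d\nabla a\|^2-2\int\d h_\nu|\nabla a|^2 .
\]
The last integral is $O(m)$ by (\ref{L}) and (\ref{reg}). It remains to show
that
\begin{equation}\label{goal}
\|\d\nabla a\|^2+\fa_\b[v]\leqslant Cm .
\end{equation}
By (\ref{gs}) and (\ref{weak}),
\begin{equation}\label{v1}
\fa_\b[v,z]=\int\nabla a\cdot(z\nabla\d-\d\nabla z),\qquad z\in\cW_\b .
\end{equation}
If $\ell>0$, the Neumann condition for $a$ lets us integrate by parts:
\begin{equation}\label{v2}
\fa_\b[v,z]=-\int\d\,(2\nabla a\cdot\nabla z+z\D a).
\end{equation}

We may assume $m>0$. Let $t:=\sqrt m$; since $|\d|\leqslant1$, we have
$t<\pi/2$. For $x_2\geqslant t$ the bound (\ref{pt}) gives $|\d|\leqslant Ct$. For
$x_2<t$ the monotonicity in Lemma~\ref{lm:h} gives
$h_\b(x)\leqslant h_\b(x_1,t)$. Hence
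\begin{equation}\label{hb}
h_\b\leqslant C(r+t)\quad\text{in }\Om .
\end{equation}

\emph{Case $\ell\geqslant t$.} Here $h_\b\leqslant Cr$ and $|\d|\leqslant Cr$. We
apply (\ref{L}) to the components of $\nabla a$ and to $z/r$. In view of
(\ref{reg}) and (\ref{hardy}),
\[
\|\d\nabla a\|^2\leqslant Cm,\qquad
\|\d z/r\|^2\leqslant Cm\big(\|z/h_\b\|^2+\|\nabla z\|^2\big)
\leqslant Cm\,\fa_\b[z].
\]
As $\|r\D a\|\leqslant C$, formula (\ref{v2}) with $z=v$ gives (\ref{goal}).

\emph{Case $\ell<t$.} Now $|\d|\leqslant Ct$ in all of $\Om$, so
$\|\d\nabla a\|\leqslant Ct$. By (\ref{v1}) it is enough to prove that
$\|z\nabla\d\|^2\leqslant Ct^2\fa_\b[z]$. For $x_2>t$ we have
$|\nabla\d|\leqslant Ct/x_2\leqslant Ct/h_\b$, and (\ref{hardy}) applies. In the
layer $S_t=\{x_2<t\}$ we have $h_\b\leqslant Ct$. Therefore
$|z\nabla h_\b|\leqslant Ct|z\nabla\ln h_\b|$ there, while (\ref{hnu}) and
(\ref{log}) give
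\[
\|z\nabla h_\nu\|_{L_2(S_t)}\leqslant C\big(\|z\|_{L_2(S_t)}+t\|\nabla z\|\big)
\leqslant Ct\big(\|z/h_\b\|+\|\nabla z\|\big).
\]
One more use of (\ref{hardy}) finishes the proof.
\end{proof}

The lemma, (\ref{reg}) and (\ref{norms}) give
$D_0\leqslant2\|\d T\|+Cm\leqslant C\|\d\|_{(\ell)}$. This is the upper bound in
(\ref{main}).

We turn to the lower bound. By the lemma, (\ref{mD}) and polarization,
\begin{equation}\label{sym}
\Big|\int\d\,(f\,Tg+g\,Tf)\Big|\leqslant CD_0\|f\|\|g\|.
\end{equation}
We have to pass from this symmetrized expression to the multiplier norm. For
this we use the following result of Maz'ya and Verbitsky; see
\cite[Sec.~4]{MV1} and \cite[Sec.~5]{MV2}.

\begin{lemma}\label{lm:MV}
Let $Q$ be a real distribution on $\R^2$ such that
$|\langle Q,\vp^2\rangle|\leqslant\kappa\|\vp\|_{W_2^1(\R^2)}^2$ for all real
$\vp\in C_0^\infty(\R^2)$. Then, with an absolute constant $C$,
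\[
\|\vp\,\nabla(1-\D)^{-1}Q\|_{L_2(\R^2)}\leqslant C\kappa\|\vp\|_{W_2^1(\R^2)} .
\]
\end{lemma}

Let $\vp\in W_2^2(\Om)$ with $\|\vp\|_{W_2^1}=1$, and let $k=(x_2-\ell)_+/\pi$. Fix
a smooth $\chi(x_2)$ equal to one for $x_2<2$ and to zero for $x_2>3$. For
$x_2<\ell$ we set $\psi:=\vp$ and $g:=0$. For $x_2>\ell$ we set
\[
\psi:=\chi\,\E^{-(x_2-\ell)\sqrt{1-\p_1^2}}\vp(\cdot,\ell),\qquad g:=-\D(k\psi).
\]
The trace theorem and Plancherel's identity give
$\|\psi\|_{W_2^1}+\|k\nabla^2\psi\|+\|g\|\leqslant C$. Since
$kg=-\operatorname{div}(k^2\nabla\psi)$, we can apply (\ref{comp}) and get
\begin{equation}\label{E}
\|E\|\leqslant C\ell,\qquad E:=Tg-\psi .
\end{equation}

\emph{The region $x_2>\ell$.} Let $\vp$ be the restriction of a function in
$C_0^\infty(\R^2)$. By (\ref{pt}) and (\ref{E}), $|\int\d gE|\leqslant Cm$; for
$\ell=0$ we simply have $E=0$. So (\ref{sym}) gives $|\int\d g\psi|\leqslant CD_0$.
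For $x_2>\ell$ we have $2g\psi=-\D(k\psi^2)+2k|\nabla\psi|^2$, and Green's formula
yields
\[
2\int\d g\psi=\frac1\pi\int_\R\d(x_1,\ell)\vp^2(x_1,\ell)\,dx_1
+2\int\d k|\nabla\psi|^2 .
\]
The last term is $O(m)$. This follows from (\ref{L}) written for the strip
$\ell<x_2<\pi$, with $x_2-\ell$ in place of $r$. Thus the measure
$Q=\d(x_1,\ell)\,dx_1$ on the line $x_2=\ell$ satisfies the hypothesis of
Lemma~\ref{lm:MV} with $\kappa=CD_0$.

In the half-plane $x_2>\ell$ the function $w:=-2\p_2(1-\D)^{-1}Q$ is the bounded
solution of $\D w=w$ with the boundary values $\d(\cdot,\ell)$. By
Lemma~\ref{lm:MV}, its norm as a multiplier from $W_2^1$ to $L_2$ is at most
$CD_0$. In particular, its $L_2$-norms on unit squares are at most $CD_0$, and
interior estimates give $|w|\leqslant CD_0$ on $\G_+$.

In the strip $\ell<x_2<\pi$ the bounded function $\d-w$ satisfies
$\D(\d-w)=-w$. It vanishes for $x_2=\ell$ and equals $-w$ on $\G_+$. The
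Dirichlet Green function of this strip has a logarithmic singularity and
decays exponentially, so $|\d-w|\leqslant CD_0$. We conclude that
\begin{equation}\label{above}
\|\d\vp\|_{L_2(\{x_2>\ell\})}\leqslant CD_0\|\vp\|_{W_2^1},\qquad
\vp\in W_2^1(\Om).
\end{equation}

\emph{The layer $S=\{x_2<\ell\}$, where $\ell>0$.} If $f$ is supported in $S$,
then by (\ref{H})
\[
\|Tf\|^2\leqslant C\|h_\nu\nabla Tf\|^2=C(f,h_\nu Tf)\leqslant C\ell\|f\|\|Tf\|.
\]
Since $|\d|\leqslant Cm/\ell$ on the support of $g$, we get
$|\int\d g\,Tf|\leqslant Cm\|f\|$. Now (\ref{sym}) shows that
$\|\d\,Tg\|_{L_2(S)}\leqslant CD_0$.

In $S$ we have $\vp=Tg-E$. We use the embedding $W_2^2\subset L_\infty$ on squares
of side $\ell$, and then (\ref{E}) and (\ref{reg}):
\[
\|\d E\|_{L_2(S)}\leqslant Cm\big(\ell^{-1}\|E\|+\ell\|\nabla^2E\|_{L_2(S)}\big)
\leqslant Cm\big(1+\ell\|\nabla^2\vp\|\big).
\]
Together with (\ref{above}) and (\ref{mD}), this gives
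$\|\d\|_{(\ell)}\leqslant CD_0$. The proof of (\ref{main}) is complete.

It remains to prove (\ref{corr}). Let $\ell=1$, so that $h_\nu\asymp1$. We apply
Lemma~\ref{lm:low} with $\cB_\b=\cR_\b$ and $\cB'_\b=(\cH_\b+\iu)^{-1}$, and write
\[
\cB_\b'f-\frac{h_\b}{h_\nu}\cB_\nu'f
=(\cB_\b'f-\cR_\b g-\Phi)+(\cR_\b g-h_\b Tg)-W\Phi,\qquad W:=\frac\d{h_\nu}.
\]
The $W_2^1$-norm of the first term is at most $CD_0\|f\|$. That of the second is
at most $C\|\d\|_{(0)}\|f\|$, by (\ref{v2}) and (\ref{reg}). Finally,
$\operatorname{div}(h_\nu^2\nabla W)=0$. Testing this equation with $W|\Phi|^2$,
which vanishes on $\p\Om$, we get
\[
\|h_\nu\nabla(W\Phi)\|=\|\d\nabla\Phi\|\leqslant C\|\d\|_{(0)}\|f\|.
\]
This proves (\ref{corr}).

\section{Resolvent convergence: locally periodic alternation}

Here we prove Theorem~\ref{th2} and Corollary~\ref{cor}. Let $\ell:=1/(1+q)$ and
$p:=q\ell\asymp\min\{1,q\}$. Each coefficient $\nu\asymp q$ satisfies (A1) with
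this $\ell$, and $\nu h_\nu\asymp p$ on $\G_-$.

For two such coefficients we have
$(\nu-\p_2)(h_\nu-h_{\nu'})=(\nu'-\nu)h_{\nu'}$ on $\G_-$. Also
$(\nu-\p_2)(\pi-x_2)\asymp1/\ell$ there. Comparison with multiples of $\pi-x_2$
gives
\begin{equation}\label{pert}
\begin{aligned}
|\nu'-\nu|\leqslant\kappa q&\ \Longrightarrow\
|h_\nu-h_{\nu'}|\leqslant C\kappa p\ell,\\
\nu'-\nu\geqslant\kappa q&\ \Longrightarrow\
h_\nu-h_{\nu'}\geqslant c\kappa p\ell(\pi-x_2).
\end{aligned}
\end{equation}

We begin with the lower bound. Let $\nu\asymp q$, and take an even function
$\phi\in C_0^\infty(-1,1)$ with $\phi\geqslant0$ and $\phi(0)=1$. Let $y_n$ be those
midpoints of the gaps of $\g$ that lie in $(0,1)$. We put
\[
\Phi:=\phi(x_2/\e)\sum_n\phi\big((x_1-y_n)/(c\e)\big),
\]
with $c$ so small that $\Phi=0$ on $\g$. Since $\p_2\Phi=0$ on $\G_-$,
\[
cp\leqslant\int_{\G_-}\nu h_\nu\Phi=-\int(h_\g-h_\nu)\D\Phi
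\leqslant C\e^{-3/2}\|h_\g-h_\nu\|_\un .
\]
By Theorem~\ref{th1} and (\ref{norms}), this gives all the lower bounds in
Theorem~\ref{th2}. The upper bounds follow in the same way from the next
lemma, because $\|\ln(1+\e/x_2)\|_{L_2(0,\pi)}\leqslant C\e^{1/2}$.

\begin{lemma}\label{lm:per}
Under (A2),
$|h_\g-h_{\nu_\e}|\leqslant Cp\,\e\ln(1+\e/x_2)+Cp\,\e^2|\ln\e|$ in $\Om$.
\end{lemma}

\begin{proof}
Let $h=h_{\nu_\e}$, $H(y)=h(y,0)$ and $F=\nu_\e H$, so that $h=1-\cG F$. By (A2),
$|\nu_\e(y)-\nu_\e(y')|\leqslant Cq(|y-y'|+\e)$. We apply (\ref{pert}) to
$\nu_\e$ and its translates and obtain
\begin{equation}\label{lip}
\begin{aligned}
|H(y)-H(y')|&\leqslant Cp\ell(|y-y'|+\e),\\
|F(y)-F(y')|&\leqslant Cp(|y-y'|+\e).
\end{aligned}
\end{equation}
In the variable $s=\vt(y)$ we write $F\,dy=g(s)\,ds$. Then $g\asymp p$, the
function $g$ obeys the same bound as $F$ in (\ref{lip}), and
$g=H\circ\vt^{-1}/(\e L_j)$ on $I_j$. Let $g_j$ be the mean of $g$ over $I_j$.

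We move the flux $g\,ds$ of each cell onto its Dirichlet interval. Let
$\lambda_j$ be the image of the measure $d\alpha/\pi$ on $(-\pi/2,\pi/2)$ under
the map $\alpha\mapsto\e\pi j+\e\arcsin(\sin\eta_j\sin\alpha)$. We set
\begin{gather*}
\sigma_j:=\e\pi g_j\lambda_j-g\,ds|_{I_j},\qquad
\Psi_x(s):=G(x_1-\vt^{-1}(s),x_2),\\
U(x):=-\sum_j\int_{I_j}\Psi_x\,d\sigma_j .
\end{gather*}
Then $h+U=1-\cG\rho$, where $\rho$ has a density in $L_{3/2,\mathrm{loc}}$ that
vanishes outside $\g$. Hence $h+U$ is harmonic, equals one on $\G_+$ and
satisfies the Neumann condition on $\G_-\setminus\g$. By the maximum principle,
\begin{equation}\label{max}
|h_\g-h-U|\leqslant\sup\nolimits_\g|h+U| .
\end{equation}

We have $\sigma_j=g_j(\e\pi\lambda_j-ds)+(g_j-g)\,ds$ on $I_j$. Both terms have
zero mass. The first is symmetric about the centre of $I_j$ and has variation
$O(p\e)$. The second has variation $O(p\e^2)$. Therefore
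\begin{equation}\label{mom}
\Big|\int_{I_j}\Psi\,d\sigma_j\Big|
\leqslant Cp\e^3\sup_{I_j}\big(|\Psi'|+|\Psi''|\big).
\end{equation}
By (\ref{G}) and (\ref{mom}), a cell at a distance $d\geqslant\e$ from $x$
contributes at most $Cp\e^3/d^2$ to $U(x)$. These contributions sum to at most
$Cp\e^2/(x_2+\e)$. The number of the other cells is bounded, and on each of
them the oscillation of $\Psi_x$ is at most $C\ln(1+\e/x_2)$. Thus
\[
|U|\leqslant Cp\e\ln(1+\e/x_2).
\]
In view of (\ref{max}), it remains to prove that $h+U=O(p\e^2|\ln\e|)$ on $\g$.

Let $x=(x_1,0)$ and $t=\vt(x_1)$, where $|t-\e\pi j|<\e\eta_j$. The distance from
$t$ to $I_k$ is comparable to $\e|k-j|$ for $k\ne j$. The cells with
$|k-j|>1/\e$ contribute $O(p\e^2)$ to $U(x)$. On the other cells
\[
\Psi_x(s)=-\pi^{-1}\ln|t-s|+\Psi_1(s),\qquad|\Psi_1'|\leqslant C,\qquad
|\Psi_1''|\leqslant C/|t-s|.
\]
The function $\Psi_1$ contributes $O(p\e^2)$ for $k=j$. For $k\ne j$ it
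contributes $O(p\e^2/|k-j|)$ by (\ref{mom}).

Let $\lambda_j^k$ be the translate of $\lambda_j$ to $I_k$, and let
$\sigma_k^0:=g_j(\e\pi\lambda_j^k-ds|_{I_k})$. On $I_k$,
\[
\sigma_k-\sigma_k^0=(g_k-g)\,ds+(g_k-g_j)(\e\pi\lambda_k-ds)
+\e\pi g_j(\lambda_k-\lambda_j^k).
\]
We claim that the integral of $\ln|t-s|$ against each of the three terms is
$O(p\e^2/(1+|k-j|))$. The first term has zero mass and density $O(p\e)$, which
gives the claim for it. The other two vanish for $k=j$. They are symmetric
and have zero mass, so only the second derivative of the logarithm enters,
and it is $O(\e^{-2}|k-j|^{-2})$. It is now enough to use the bounds
\[
|g_k-g_j|\leqslant Cp\e|k-j|,\qquad|\sin\eta_k-\sin\eta_j|\leqslant C\e|k-j|.
\]
The latter follows from (A2), since $\sin\eta_j=\E^{-L_j}$.

The measures $\sigma_k^0$ with $|k-j|>1/\e$ contribute $O(p\e^2)$. Altogether,
\[
U(x)=\frac1\pi\sum_{k\in\mathbb{Z}}\int_{I_k}\ln|t-s|\,d\sigma_k^0
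+O(p\e^2|\ln\e|).
\]
Let $\xi=t/\e-\pi j$. We use the product formula for the sine and the identity
$\int_0^\pi\ln(2\sin s)\,ds=0$. Then we use the symmetry of $\lambda_j$ and the
formula $\sin(\xi-\xi')\sin(\xi+\xi')=\sin^2\xi-\sin^2\xi'$. The main term becomes
\begin{align*}
\e g_j\int_{I_j}\ln\Big|2\sin\frac{t-s}\e\Big|\,d\lambda_j
&=\frac{\e g_j}\pi\int_{-\pi/2}^{\pi/2}
\ln|2(\sin\xi-\sin\eta_j\sin\alpha)|\,d\alpha\\
&=\e g_j\ln\sin\eta_j .
\end{align*}
In the last step we have used that the equilibrium potential of a segment is
constant on it. So $U(x)=-\bar H+O(p\e^2|\ln\e|)$, where $\bar H=\e L_jg_j$ is
the mean of $H\circ\vt^{-1}$ over $I_j$.

Finally, we compare $\bar H$ with $H(x_1)$. Let $H^*$ be the mean of $H$ over the
interval centred at $x_1$ that has the same length as $\vt^{-1}(I_j)$. The two
averaging densities differ by $O(\e+\eta_j)$ in $L_1(\R)$. Moreover,
$\ell\eta_j\leqslant M\e L_j\eta_j\leqslant C\e$. Hence (\ref{lip}) gives
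$|\bar H-H^*|\leqslant Cp\e^2$.

For $0<\tau\leqslant C\e$ let $\D_\tau$ be the central second difference with
step $\tau$. Then
\[
\D_\tau H(x_1)=-\int_\R\D_\tau G(y,0)\,\big(F(x_1-y)-F(x_1)\big)\,dy .
\]
The integral of $|\D_\tau G|$ over $|y|<2\tau$ is $O(\tau)$. For $|y|>2\tau$ we
have $|\D_\tau G|\leqslant C\tau^2y^{-2}\E^{-|y|/4}$. By (\ref{lip}),
$\D_\tau H(x_1)=O(p\e^2|\ln\e|)$. Averaging over $\tau$ gives the same bound for
$H^*-H(x_1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $p\asymp q$, $\ell\asymp1$ and $\eta\leqslant\E^{-1/(M\e)}$. The interval
$\vt_\e(\g_j)$ is centred at $\e(\pi j+\kappa_j)$ with $|\kappa_j|\leqslant C\eta$.
Take $\chi_0\in C_0^\infty(-1,1)$ equal to one near zero, and let
\[
\vt:=\vt_\e-\e\sum_j\kappa_j\chi_0(\vt_\e/\e-\pi j),\qquad\eta_j:=\eta d_j .
\]
Then $\vt'=\vt_\e'(1+O(\eta))$, $|\vt''|\leqslant C$,
$\vt^{-1}(I_j)=\vt_\e^{-1}(I_j)$ and $L_j=|\ln\eta|-\ln d_j+O(\eta^2)$. In
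particular, $|L_{j+1}-L_j|\leqslant C\leqslant C\e L_j$. So (A2) holds with a larger
$M$, and
\[
|\nu_\e-\nu_\e^*|\leqslant Cq\eta,\qquad
\nu_\e^*-q\vt_\e'=\frac{\e q^2\vt_\e'\ln d_j}{1-\e q\ln d_j}
\quad\text{on }\vt_\e^{-1}(I_j).
\]
Theorems~\ref{th1} and~\ref{th2} and the first line of (\ref{pert}) give
(\ref{rate}) and the assertions on $\nu_\e^*$. If all $d_j\leqslant1/2$, the
second line of (\ref{pert}) gives
$\|h_\g-h_{q\vt_\e'}\|_\un\geqslant c\e q^2-C\e^{3/2}q$. We combine this with the
lower bound in (\ref{rate}).
\end{proof}

If $q\geqslant1$ in (A2), comparison with constant coefficients gives
$h_{\nu_\e}-x_2/\pi\asymp(\pi-x_2)/q$. Also $1/q\geqslant c\e$. Theorems~\ref{th1}
and~\ref{th2} then give $D(\g,\infty)\asymp1/q$ for small $\e$, as stated in
Section~2.

\section{Resolvent convergence: alternation without structure}

In this last section we prove Theorem~\ref{th3}. Let $h=h_\g=1-\cG\rho$ as in
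Lemma~\ref{lm:h}. Take an even function $\phi\in C_0^\infty(-1/2,1/2)$ with
$\phi\geqslant0$ and unit integral, and let $\phi_\e=\e^{-1}\phi(\cdot/\e)$. With
convolutions taken in $x_1$, we put
\begin{equation}\label{nu}
\tilde h:=\phi_\e*h,\qquad\tilde\rho:=\phi_\e*\rho,\qquad
\nu:=\tilde\rho/\tilde h(\cdot,0).
\end{equation}
Then $\tilde h=1-\cG\tilde\rho$, and $\p_2\tilde h=\tilde\rho$ on $\G_-$.

Let $y_j$ be the centre of $\g_j$. By (\ref{G}),
$\p_2h(y_j,s)\geqslant c\rho(\g_j)/s$ for $l_j<s<\e$. Integration in $s$ gives
\[
\rho(\g_j)\leqslant Ch(y_j,\e)/\ln(\e/l_j).
\]
Now (A3) and Harnack's inequality show that $\rho(I)\leqslant Cq\e$ for each
interval $I$ of length $\e$, and that
$\tilde\rho(x_1)\leqslant Cq\tilde h(x_1,\e)\leqslant Cq$. Hence
$0\leqslant\p_2\tilde h\leqslant Cq$ in $\Om$, and so
\[
\p_2\tilde h\leqslant C_1q(\tilde h+q\e)\quad\text{on }\G_-
\]
for some constant $C_1$. By the comparison principle,
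$\tilde h+q\e\geqslant h_{C_1q}\geqslant c$. Thus for small $\e$ the coefficient
$\nu$ is well defined, $0\leqslant\nu\leqslant Cq$ and $h_\nu=\tilde h$.

The difference $h_\g-h_\nu$ is the potential of $\rho$ with the kernel
$\phi_\e*G-G$. Since $\phi$ is even, (\ref{G}) bounds this kernel by
$C\e^2|\zeta|^{-2}$ for $|\zeta|\geqslant\e$. For $|\zeta|<\e$ it is at most
$C\ln(1+\e/x_2)$. Summing over intervals of length $\e$, we get
\[
|h_\g-h_\nu|\leqslant Cq\e\ln(1+\e/x_2).
\]
By (\ref{norms}), $\|h_\g-h_\nu\|_{(0)}\leqslant C\e^{3/2}q$, and
Theorem~\ref{th1} completes the proof.

\end{document}
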